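\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=6ex}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dgn}{\d\gamma_n}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\mv}{mv}
\DeclareMathOperator{\mm}{m}
\DeclareMathOperator{\Exp}{Exp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Moser inequalities in Gauss space]{Optimal integrands, thresholds
and extremals for Moser inequalities in Gauss space}
\author{Claude}
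\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\beta>0$ and $M>1$, we determine all non-decreasing functions $F$
such that $\int F(|u|)\,\dgn$ is uniformly bounded when $u$ has zero mean, or
zero median, and $\int e^{|\nabla u|^\beta}\dgn\le M$. For $\beta>2$, this gives
the exact range of $M$ in the sharp Gaussian Moser inequality of Cianchi, Musil
and Pick. For $\beta<2$, it shows that their integrand can be multiplied by
$|u|^{\beta^2/(4-\beta^2)}$, and that this factor is optimal. Both inequalities
have extremals, the latter in spite of a loss of compactness.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\gamma_n$ be the standard Gauss measure on $\rn$, $n\ge1$, and let
$\beta>0$ and $M>1$. This paper concerns the integrability of weakly
differentiable functions $u$ such that
\begin{equation}\label{constraint}
 \int_{\rn}e^{|\nabla u|^\beta}\,\dgn\le M
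\end{equation}
and
\begin{equation}\label{normal}
 \mm(u)=0.
\end{equation}
Here $\mm$ is either the mean value $\mv$ or the median $\med$, the choice being
fixed throughout. We call a non-decreasing function
$F\colon[0,\infty)\to[0,\infty)$ \emph{admissible} if
\begin{equation}\label{sup}
 \sup_u\int_{\rn}F(|u|)\,\dgn<\infty,
\end{equation}
where $u$ is subject to \eqref{constraint} and \eqref{normal}. Our aim is to
find all admissible functions.

Exponential bounds of this kind appear in \cite{BG}, and the optimal Orlicz space
containing $u$ was identified in \cite{CP}. A Gaussian analogue of Moser's
inequality \cite{Mo} was then proved by Cianchi, Musil and Pick
\cite[Theorem~1.1]{CMP1}. It deals with the integrand
\begin{equation}\label{Y}
 F(s)=e^{Y(s)},\quad\text{where}\quad
 Y(s)=(\kappa_\beta s)^{\frac{2\beta}{2+\beta}}
 \quad\text{and}\quad\kappa_\beta=\frac1{\sqrt2}+\frac{\sqrt2}\beta .
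\end{equation}
If $\beta\le2$, this function is admissible for every $M$. If $\beta>2$, it is
admissible for some values of $M$ and not for others. In no case can
$\kappa_\beta$ be increased.

The closest result to ours is the sequel \cite{CMP2} by the same authors, which
treats $\beta\le2$. There, extremals for the integrand \eqref{Y} are shown to
exist, and integrands $F=\varphi e^Y$, with $\varphi$ continuous and increasing,
are proved to be admissible if
\begin{equation}\label{old}
 \int^\infty s^{-\frac4{4-\beta^2}}\varphi(s)\,\d s<\infty\quad(\beta<2),\qquad
 \int^\infty e^{-\frac18\log^2s}\varphi(s)\,\d s<\infty\quad(\beta=2).
\end{equation}
The converse is obtained up to an $\varepsilon$ in the exponents. For $\beta>2$,
the threshold for $M$ is left undetermined in \cite{CMP2}, and so is the
existence of extremals. In another direction, Ivanisvili and Russell \cite{IR}
gave a quantitative bound for the integrand \eqref{Y} with $\beta=2$ under a
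weaker gradient constraint, and Barki, Bobkov, Bou Dagher and Roberto \cite{BBBR}
gave quantitative bounds for $\sqrt5-1<\beta<2$.

We begin with the threshold. Let $\beta>2$ and $\Phi(t)=\gamma_1((t,\infty))$. Set
\[
 K=\chi_{(0,\infty)}\quad\text{if }\mm=\med,\qquad
 K=1-\Phi\quad\text{if }\mm=\mv.
\]
For $\lambda>0$ and $t\in\R$, let $f_\lambda(t)\ge0$ be the solution of
\begin{equation}\label{flambda}
 \beta f_\lambda(t)^{\beta-1}e^{f_\lambda(t)^\beta}=\lambda K(t)e^{t^2/2},
\end{equation}
and define
\begin{equation}\label{MC}
 \MM(\lambda)=\int_\R e^{f_\lambda^\beta}\,\d\gamma_1,\qquad
 \CC(\lambda)=\int_\R\Bigl(K(t)f_\lambda(t)-(t_+^2/2)^{1/\beta}\Bigr)\d t.
\end{equation}
By Lemma~\ref{L:large} below, $\MM$ and $\CC$ are increasing homeomorphisms of
$(0,\infty)$ onto $(1,\infty)$ and $\R$, respectively. We may thus set
\begin{equation}\label{Mbeta}
 M_\beta=\MM\bigl(\CC^{-1}(0)\bigr)\quad\text{and}\quad
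 s_M=\CC\bigl(\MM^{-1}(M)\bigr).
\end{equation}

\begin{theorem}[Exact threshold]\label{T:threshold}
Let $\beta\in(2,\infty)$ and $F=e^Y$.
\begin{enumerate}
\item If $1<M<M_\beta$, then the supremum in \eqref{sup} is finite and attained.
\item If $M\ge M_\beta$, then $\int_{\rn}F(|u|)\,\dgn=\infty$ for some function
$u$ satisfying \eqref{constraint} and \eqref{normal}.
\end{enumerate}
\end{theorem}

In particular, the inequality fails at the threshold, in contrast with Moser's
Euclidean inequality. Finding $M_\beta$ amounts to solving one scalar equation.
For instance, if $\mm=\med$, then Fubini's theorem turns \eqref{MC} into
\[
 \CC(\lambda)=\int_0^\infty\bigl(\sqrt{2r^\beta}-t_\lambda(r)\bigr)\d r,\qquad
 \MM(\lambda)=1+\int_0^\infty\beta r^{\beta-1}e^{r^\beta}\Phi(t_\lambda(r))\,\d r,
\]
where $t_\lambda(r)=\bigl(2r^\beta+2\log(\beta r^{\beta-1}/\lambda)\bigr)_+^{1/2}$.

General integrands are governed by a weight $W$, defined for large $s$ by
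\begin{equation}\label{W}
 W(s)=\begin{cases}
 s^{-\frac4{4-\beta^2}}\,e^{-Y(s)}&\text{if }\beta\in(0,2),\\[2pt]
 s^{-\frac12}\,e^{-\sqrt2s-\Omega(\sqrt2s)}&\text{if }\beta=2,\\[2pt]
 s^{\frac{2\beta}{\beta^2-4}}\,e^{-Y(s-s_M)}&\text{if }\beta\in(2,\infty).
 \end{cases}
\end{equation}
Here,
\begin{equation}\label{Omega}
\begin{gathered}
 \Omega(y)=\frac{L^2-\log^2l}8+\frac l2\,(L+1-\log l)-\frac{\log l}2,\\
 \text{with}\quad L=\log(4y)\quad\text{and}\quad l=\log\frac L{4\sqrt\pi\,(M-1)}.
\end{gathered}
\end{equation}
Following \cite{CMP2}, we also consider the constraint
\begin{equation}\label{convex}
 \int_{\rn}\Exp^\beta(|\nabla u|)\,\dgn\le M,
\end{equation}
where $\Exp^\beta$ is the convex envelope of $r\mapsto e^{r^\beta}$ on
$[0,\infty)$. It coincides with \eqref{constraint} if $\beta\ge1$, and is weaker
otherwise.

\begin{theorem}[Admissible integrands]\label{T:main}
Let $M>1$ and let $F\colon[0,\infty)\to[0,\infty)$ be non-decreasing.

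\noindent{\rm Part 1.} If $\beta\in(0,2]$, then $F$ is admissible if and only if
\begin{equation}\label{cond1}
 \limsup_{R\to\infty}\int_R^{2R}F(s)W(s)\,\d s<\infty.
\end{equation}
{\rm Part 2.} If $\beta\in(2,\infty)$, then $F$ is admissible if and only if
\begin{equation}\label{cond2}
 \int^\infty F(s)W(s)\,\d s<\infty.
\end{equation}
Moreover, there is a function $u$, independent of $F$ and satisfying
\eqref{constraint} and \eqref{normal}, such that
$\int_{\rn}F(|u|)\,\dgn=\infty$ whenever \eqref{cond2} fails.

Both parts remain true if \eqref{constraint} is replaced by \eqref{convex}.
\end{theorem}

We point out two consequences. If $\beta<2$ and $\varphi$ is non-decreasing, then
$\varphi e^Y$ is admissible exactly when $\varphi(s)=O(s^{\beta^2/(4-\beta^2)})$.
Hence the optimal form of the Gaussian Moser inequality is
\begin{equation}\label{endpoint}
 \sup_u\int_{\rn}|u|^{\frac{\beta^2}{4-\beta^2}}\,
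 e^{(\kappa_\beta|u|)^{\frac{2\beta}{2+\beta}}}\,\dgn<\infty.
\end{equation}
This endpoint is not covered by \eqref{old}. If $\beta=2$, then the class of
admissible integrands depends on $M$, a feature that \eqref{old} does not detect.
For example, let
\[
 F(s)=\exp\bigl(\sqrt2s+\tfrac18\log^2s+\tfrac12\log s\,\log\log s\bigr)
\]
for large $s$. Then
\[
 \log\bigl(sF(s)W(s)\bigr)=\tfrac12\log\bigl(2^{3/4}e\sqrt\pi\,(M-1)\bigr)\log s
 +\bigl(\tfrac12+o(1)\bigr)\log\log s\,\log\log\log s,
\]
so that $F$ is admissible if and only if $M<1+(2^{3/4}e\sqrt\pi)^{-1}$.

Our last result concerns extremals.

\begin{theorem}[Existence of extremals]\label{T:extremals}
Let $M>1$ and let $F\colon[0,\infty)\to[0,\infty)$ be continuous and
non-decreasing. The supremum in \eqref{sup}, taken under \eqref{normal} and
\eqref{convex}, is attained in each of the following cases:
\begin{enumerate}
\item $\beta\in(2,\infty)$ and the supremum is finite;
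\item $\beta\in(0,2]$ and the upper limit in \eqref{cond1} is zero;
\item $\beta\in(0,2)$ and $F(s)=s^{\beta^2/(4-\beta^2)}e^{Y(s)}$, as in
\eqref{endpoint}.
\end{enumerate}
\end{theorem}

Cases (i) and (ii) follow by the direct method, as in \cite{CMP2}. In case (iii)
uniform integrability fails, because part of the integral can escape to infinity.
We then use the strategy of Carleson and Chang \cite{CC} and Lions \cite{Li}: we
compute how much can escape, and construct a competitor that does better. We do
not settle attainment for other integrands with a positive upper limit in
\eqref{cond1}.

The reduction to one variable by Ehrhard symmetrization and the use of Young's
inequality with a free parameter are taken from \cite{CMP1}. They are set up in
Section~\ref{S:sym}. The proof of Theorem~\ref{T:main} needs two further
ingredients. The first is an expansion of the optimal pointwise bound for a
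symmetrized function, with a bounded error in the exponent. It is prepared in
Section~\ref{S:asy}. The second describes on how many scales one function can
approach that bound. For $\beta>2$, a single function does so on all scales. For
$\beta\le2$, different scales compete for the gradient integral, and this accounts
for the difference between \eqref{cond1} and \eqref{cond2}. These facts and the
theorems are proved in Section~\ref{S:proofs}.

\section{Ehrhard symmetrization and one-dimensional inequalities}\label{S:sym}

The letters $c,C$ denote positive constants that may depend on $\beta$, $M$ and
on parameters fixed in a statement. The same applies to the constants implicit in
$O(\cdot)$, in the two-sided bound $\approx$, and in the word ``large''. We set
\[
 q=\frac1\beta,\qquad B=\Exp^\beta-1,\qquad E=\sqrt{2\pi}\,(M-1),\qquad
 P(t)=\int_0^t\Bigl(\frac{\tau^2}2\Bigr)^q\d\tau .
\]
Then $Y(P(t))=t^2/2$ and $P'(t)/t=2^{-q}t^{2q-1}$. More generally,
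\begin{equation}\label{YP}
 Y\Bigl(P(t)+\frac{P'(t)}t\,z\Bigr)
 =\frac{t^2}2\Bigl(1+\frac{(2q+1)z}{t^2}\Bigr)^{\frac2{2q+1}}
\end{equation}
whenever the argument of $Y$ is nonnegative. The right-hand side is
$t^2/2+z+O(1)$ if $z=O(t)$ as $t\to\infty$. If $\beta\le2$, it never exceeds
$t^2/2+z$.

For a non-decreasing, locally absolutely continuous function
$v\colon\R\to\R$, put
\[
 \mu_v(t)=B(v'(t))e^{-t^2/2},\qquad \EE(v;a,b)=\int_a^b\mu_v\,\d t,\qquad
 \EE(v)=\int_\R\mu_v\,\d t.
\]
Let $\VV$ be the class of such functions with $\EE(v)\le E$ and $\mm(v)=0$ with
respect to $\gamma_1$. Note that $\med(v)=v(0)$. We use the following
P\'olya--Szeg\H o principle, which goes back to Ehrhard \cite{Eh}; see
\cite[Proposition~2.1]{CMP2} for this form.

\begin{proposition}\label{P:PS}
Let $u$ be weakly differentiable in $\rn$, with
$\int_{\rn}B(|\nabla u|)\,\dgn<\infty$. Then there is a non-decreasing, locally
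absolutely continuous function $v$ on $\R$ whose distribution under $\gamma_1$ is
that of $u$ under $\gamma_n$, and
$\int_\R B(v')\,\d\gamma_1\le\int_{\rn}B(|\nabla u|)\,\dgn$.
\end{proposition}

Conversely, if $v\in\VV$, then $u(x)=v(x_1)$ satisfies \eqref{normal} and
\eqref{convex}. Under these two conditions, the supremum in \eqref{sup} therefore
equals $S/\sqrt{2\pi}$, where
\begin{equation}\label{S}
 S=\sup_{v\in\VV}J(v),\qquad J(v)=\int_\R F(|v(t)|)e^{-t^2/2}\,\d t,
\end{equation}
and it is attained if $S$ is. The class $\VV$ is invariant under
$v\mapsto-v(-\,\cdot)$, so estimates need only be proved for $t\ge0$.

For $x\in\R$, define
\[
 h(x)=\max_{r\ge0}\bigl\{r-e^{-x}(e^{r^\beta}-1)\bigr\},
\]
let $\rho(x)$ be the largest maximizer, and let $k=\rho-h$. The functions $h$ and
$\rho$ are non-decreasing, and $0\le h,k\le\rho$. The affine function
$r\mapsto e^x(r-h(x))$ lies below $e^{r^\beta}-1$, hence below $B$, and it touches
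both at $\rho(x)$. Thus
\begin{equation}\label{touch}
 B(\rho(x))=e^{\rho(x)^\beta}-1=e^xk(x),
\end{equation}
and we have Young's inequality in the form
\begin{equation}\label{Young}
 v'(t)\le e^\ell\mu_v(t)+h(t^2/2-\ell)\quad\text{for }\ell\in\R
 \text{ and a.e. }t.
\end{equation}

Since $r\le B(r)+h(0)$, the bound $\EE(v)\le E$ gives
$\int_\R v'e^{-t^2/2}\,\d t\le C$. By Fubini's theorem, with $K$ as in the
Introduction,
\begin{equation}\label{repr}
 v(t)-\mm(v)=\int_{-\infty}^tKv'\,\d\tau-\int_t^\infty(1-K)v'\,\d\tau
 \quad\text{for }t\ge0.
\end{equation}
Taking $t=0$ and using $\Phi(|\tau|)\le e^{-\tau^2/2}$, we get
\begin{equation}\label{v0}
 |v(0)|\le C\quad\text{for }v\in\VV.
\end{equation}
By \eqref{Young} and \eqref{v0}, $\VV$ is uniformly bounded on bounded intervals.

\section{Asymptotic expansions}\label{S:asy}

\begin{lemma}\label{L:rho}
As $x\to\infty$,
\begin{align*}
 \rho(x)&=x^q-qx^{q-1}\bigl((1-q)\log x+\log\beta\bigr)+O(x^{q-2}\log^2x),\\
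 k(x)&=qx^{q-1}+O(x^{q-2}\log x).
\end{align*}
If $\beta>1$, then $\rho$ is smooth and strictly increasing, $h'=k$, and
$\rho(x)\le e^{x/(\beta-1)}$ on $\R$.
\end{lemma}

\begin{proof}
We have $\rho\ge h\to\infty$. Whenever $\rho(x)>0$,
\begin{equation}\label{stationary}
 \beta\rho^{\beta-1}e^{\rho^\beta}=e^x.
\end{equation}
Hence $\rho^\beta=x-(1-q)\log x-\log\beta+O(x^{-1}\log x)$ and, by \eqref{touch},
$k=q\rho^{1-\beta}-e^{-x}$. Both expansions follow. If $\beta>1$, then
\eqref{stationary} holds for all $x$ and determines $\rho$. This gives the
remaining assertions.
\end{proof}

The next three lemmas deal with the three ranges of $\beta$. For large $t$, set
\[
 \omega(t)=\begin{cases}
 \theta\log t&\text{if }\beta<2,\quad\text{where }
   \theta=\frac{2q}{2q-1}=\frac2{2-\beta}>1,\\[2pt]
 \Omega(t^2/2)&\text{if }\beta=2,\\[2pt]
 -\nu\log t&\text{if }\beta>2,\quad\text{where }\nu=\frac{4q(1-q)}{1-2q}.
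 \end{cases}
\]
In all cases, $\omega(t)=O(\log^2t)$ and $\omega'(t)=O(t^{-1}\log t)$. We also
write
\[
 Q(t,\ell)=\int_0^th(\tau^2/2-\ell)\,\d\tau .
\]

\begin{lemma}\label{L:small}
Let $\beta\in(0,2)$ and $N>0$. If $t$ is large and $0\le\ell\le N\log t$, then
\[
 Q(t,\ell)=P(t)-\theta\,\frac{P'(t)}t\bigl(\ell+(2-2q)\log t+O(1)\bigr),\qquad
 \int_0^tk(\tau^2/2-\ell)\,\d\tau\le Ct^{2q-1}.
\]
\end{lemma}

\begin{proof}
If $\log t\le\tau\le t$, then $\ell\le N\tau$. Lemma~\ref{L:rho} gives
$k(\tau^2/2-\ell)\le C\tau^{2q-2}$ and
\[
 h(\tau^2/2-\ell)=(\tau^2/2)^q-q(\tau^2/2)^{q-1}
 \bigl(\ell+(2-2q)\log\tau+O(1)\bigr).
\]
Recall that $2q-1>0$. The integrals over $(0,\log t)$ of all functions involved
are bounded by a power of $\log t$, and so are $O(t^{2q-1})$. To conclude, note
that $\int_0^tq(\tau^2/2)^{q-1}\d\tau=\theta P'(t)/t$ and
$\int_0^t\tau^{2q-2}\log(t/\tau)\,\d\tau=O(t^{2q-1})$.
\end{proof}

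Now let $\beta=2$ and $t>0$. The integral
$\int_0^tB(\rho(\tau^2/2-\ell))e^{-\tau^2/2}\,\d\tau$ decreases continuously and
strictly from $\infty$ to $0$ as $\ell$ runs over $\R$. Let $\ell(t)$ be the value
at which it equals $E$. The function $\ell(t)$ is increasing and, by
\eqref{touch},
\begin{equation}\label{ell}
 Ee^{\ell(t)}=\int_0^tk(\tau^2/2-\ell(t))\,\d\tau.
\end{equation}
Define
\begin{equation}\label{U}
 U(t)=\int_0^t\rho(\tau^2/2-\ell(t))\,\d\tau=Ee^{\ell(t)}+Q(t,\ell(t)).
\end{equation}

\begin{lemma}\label{L:two}
Let $\beta=2$. Then $e^{\ell(t)}\approx\log t$ and
$\sqrt2\,U(t)=t^2/2-\omega(t)+O(1)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $y=t^2/2$, let $L$ and $l$ be as in \eqref{Omega}, and let $1\le\ell\le L$.
For $\psi\in\{k,\rho\}$,
\[
 \sqrt2\int_0^t\psi(\tau^2/2-\ell)\,\d\tau
 =\int_{-\ell}^{y-\ell}\frac{\psi(x)}{\sqrt{x+\ell}}\,\d x .
\]
By Lemma~\ref{L:rho}, the functions
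\[
 k(x)-\frac{\chi_{(0,\infty)}(x)}{2\sqrt x}\quad\text{and}\quad
 \rho(x)-\chi_{(0,\infty)}(x)\Bigl(\sqrt x-\frac{\log(4x)}{4\sqrt x}\Bigr)
\]
are integrable on $\R$ and bounded on $(-\infty,0)$. They therefore contribute
$O(1)$ to the last integral. For the main terms, we have
\begin{align*}
 I:=\int_0^{y-\ell}\frac{\d x}{\sqrt{x(x+\ell)}}
  &=2\log\frac{\sqrt{y-\ell}+\sqrt y}{\sqrt\ell}=L-\log\ell+O(\ell/y),\\
 \int_0^{y-\ell}\frac{x\,\d x}{\sqrt{x(x+\ell)}}
  &=\sqrt{y(y-\ell)}-\frac\ell2I=y-\frac\ell2(L+1-\log\ell)+O(1),\\
 \int_0^{y-\ell}\frac{\log(4x)\,\d x}{\sqrt{x(x+\ell)}}
  &=I\log\ell+\frac{(L-\log\ell)^2}2+O(1)=\frac{L^2-\log^2\ell}2+O(1),
\end{align*}
where the last line uses the substitution $x=\ell z$. In particular,
\[
 2\sqrt2\int_0^tk(\tau^2/2-\ell)\,\d\tau=L-\log\ell+O(1).
\]
Testing this at $\ell=1$ and $\ell=L$ shows that $1<\ell(t)<L$ for large $t$.
Take $\ell=\ell(t)$. Then \eqref{ell} reads
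$4\sqrt\pi(M-1)e^\ell=L-\log\ell+O(1)$, whence
\[
 \ell=l-\frac{\log l+O(1)}L.
\]
This proves the first assertion. The second follows on inserting this value into
\[
 \sqrt2\,U(t)=y-\frac\ell2(L+1-\log\ell)-\frac{L^2-\log^2\ell}8+O(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:large}
Let $\beta\in(2,\infty)$. Then $\MM$ and $\CC$ are increasing homeomorphisms of
$(0,\infty)$ onto $(1,\infty)$ and $\R$, respectively. Let $\lambda=\MM^{-1}(M)$,
and define $w$ by $w'=f_\lambda$ and $\mm(w)=0$. Then $w\in\VV$, $\EE(w)=E$ and,
as $t\to\infty$,
\begin{equation}\label{w}
 w(t)=s_M+P(t)+\frac{P'(t)}t\bigl(\nu\log t+O(1)\bigr),\qquad
 \EE(w;t,\infty)=O(t^{2q-1}).
\end{equation}
\end{lemma}

\begin{proof}
Fix any $\lambda>0$. On $(-\infty,0)$, $f_\lambda$ is bounded and $K$ is
integrable. For $t>0$, we have $f_\lambda(t)=\rho(t^2/2+\log(\lambda K(t)))$ by
\eqref{stationary}. Lemma~\ref{L:rho} and \eqref{touch} give, as $t\to\infty$,
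\begin{equation}\label{fexp}
\begin{gathered}
 f_\lambda(t)-P'(t)=-2^{2-q}q(1-q)t^{2q-2}\log t+O(t^{2q-2}),\\
 B(f_\lambda(t))e^{-t^2/2}=O(t^{2q-2}).
\end{gathered}
\end{equation}
Since $2q-2<-1$, both integrals in \eqref{MC} converge absolutely. Where
$K(t)>0$, the map $\lambda\mapsto f_\lambda(t)$ is an increasing homeomorphism of
$(0,\infty)$. The assertions on $\MM$ and $\CC$ follow by dominated and monotone
convergence. Now let $\MM(\lambda)=M$, which means that $\EE(w)=E$. By
\eqref{repr} and \eqref{Mbeta},
\[
 w(t)=s_M+P(t)-\int_t^\infty(f_\lambda-P')\,\d\tau\quad\text{for }t\ge0.
\]
Thus \eqref{w} follows from \eqref{fexp}.
\end{proof}

The weight $W$ arises from a change of variables. Put $s_M=0$ if $\beta\le2$, and
set
\[
 V_A(t)=s_M+Y^{-1}\bigl(t^2/2-\omega(t)+A\bigr)
\]
for large $t$ and $|A|\le t$. Note that $V_A(t)/P(t)\to1$ as $t\to\infty$,
uniformly in such $A$.

\begin{lemma}\label{L:change}
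Let $\beta>0$. If $T$ is large and $|A|\le T$, then $V_A$ is increasing on
$[T,2T]$, and
\[
 \int_T^{2T}F(V_A(t))e^{-t^2/2}\,\d t\approx
 e^A\int_{V_A(T)}^{V_A(2T)}F(s)W(s)\,\d s
\]
with constants independent of $T$, $A$ and $F$.
\end{lemma}

\begin{proof}
Write $s=V_A(t)=s_M+P(\tau)$, where $\tau^2/2=t^2/2-\omega(t)+A$. Then
$\tau=t+O(1)$ and $\d\tau/\d t\approx1$. Hence $\omega(t)=\omega(\tau)+O(1)$,
$\d s/\d t\approx\tau^{2q}$, and
\[
 e^{-t^2/2}\,\d t\approx e^A\,\tau^{-2q}e^{-\omega(\tau)}e^{-Y(s-s_M)}\,\d s .
\]
The right-hand side is comparable to $e^AW(s)\,\d s$. For $\beta=2$, this holds
because $\tau^2/2=\sqrt2s$. In the other cases, use $\tau\approx s^{1/(2q+1)}$ and
\[
 \frac{2q+\theta}{2q+1}=\frac4{4-\beta^2},\qquad
 \frac{\nu-2q}{2q+1}=\frac{2\beta}{\beta^2-4}.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

The first three propositions contain the pointwise estimates needed for
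Theorem~\ref{T:main}.

\begin{proposition}\label{P:large}
Let $\beta\in(2,\infty)$ and let $w$ be as in Lemma~\ref{L:large}. There is a
constant $C$ such that $w(t)\ge V_{-C}(t)$ and $|v(t)|\le V_C(t)$ for all large
$t$ and all $v\in\VV$.
\end{proposition}

\begin{proof}
By the convexity of $B$ and \eqref{flambda},
$\lambda K(v'-w')\le\mu_v-\mu_w$ a.e. Since $\EE(v)\le E=\EE(w)$, integration
gives
\[
 \lambda\int_{-\infty}^tK(v'-w')\,\d\tau\le\EE(w;t,\infty).
\]
Hence, by \eqref{v0}, \eqref{repr} and \eqref{w},
\[
 -C\le v(t)\le w(t)+\int_t^\infty(1-K)w'\,\d\tau+\frac{\EE(w;t,\infty)}\lambda
 \le w(t)+Ct^{2q-1}.
\]
Both assertions now follow from \eqref{w} and \eqref{YP}.
\end{proof}

\begin{proposition}\label{P:upper}
Let $\beta\in(0,2]$. There are constants $C$ and $j_0$ with the following
property. For each $v\in\VV$, there is a function $D\ge0$ on $[2^{j_0},\infty)$
such that
\begin{equation}\label{deficit}
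 Y(|v(t)|)\le\frac{t^2}2-\omega(t)-D(t)+C\quad\text{for }t\ge2^{j_0},
\end{equation}
and
\begin{equation}\label{summable}
 \sum_{j\ge j_0}\ \sup_{2^j\le t\le2^{j+1}}e^{-D(t)}\le C.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\beta<2$. Fix $N>0$, and fix $\delta\in(0,1)$ so small that
$\theta_0=\theta(1-\delta^{2q-1})>1$. Set
\[
 \varepsilon(t)=\min\{1,\ \EE(v;\delta t,t)+t^{-N}\},\qquad
 \ell_1=(2q-1)\log t,\qquad \ell_2=\ell_1-\log\varepsilon(t).
\]
Apply \eqref{Young} with $\ell_1$ on $(0,\delta t)$ and with $\ell_2$ on
$(\delta t,t)$. We have $e^{\ell_1}E+e^{\ell_2}\EE(v;\delta t,t)\le Ct^{2q-1}$.
Therefore, \eqref{v0} and Lemma~\ref{L:small} yield
\begin{align*}
 |v(t)|&\le Ct^{2q-1}+Q(t,\ell_2)+Q(\delta t,\ell_1)-Q(\delta t,\ell_2)\\
 &\le P(t)+\frac{P'(t)}t\bigl(-\theta\log t+\theta_0\log\varepsilon(t)+C\bigr)
\end{align*}
for large $t$. By \eqref{YP},
\begin{equation}\label{deficit-small}
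 Y(|v(t)|)\le\frac{t^2}2-\theta\log t+\theta_0\log\varepsilon(t)+C.
\end{equation}
This is \eqref{deficit} with $D=-\theta_0\log\varepsilon$. The $j$-th term in
\eqref{summable} is at most $\EE(v;\delta2^j,2^{j+1})+2^{-jN}$. The intervals
$(\delta2^j,2^{j+1})$ have bounded overlap, so \eqref{summable} holds.

Suppose now that $\beta=2$, and set $D(t)=\sqrt2\,(U(t)-v(t)+v(0))$. Then
\eqref{deficit} follows from \eqref{v0} and Lemma~\ref{L:two}. By \eqref{Young},
the function
\[
 G_\ell(\tau)=e^\ell\mu_v(\tau)+h(\tau^2/2-\ell)-v'(\tau)
\]
is nonnegative for every $\ell$. By \eqref{U},
\begin{equation}\label{Did}
 \frac{D(t)}{\sqrt2}=e^{\ell(t)}\bigl(E-\EE(v;0,t)\bigr)
 +\int_0^tG_{\ell(t)}\,\d\tau\ge0.
\end{equation}
We show that $D$ cannot be small at two distant scales. Let $t<T$ be large, and
put $\eta=\log(1+e^{\ell(t)-\ell(T)})$. By Lemma~\ref{L:two},
$c\log t/\log T\le\eta\le\log2$. Keep the first term of \eqref{Did} at $t$ and the
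second one at $T$. Since $G_{\ell(T)+\eta}\ge0$, we obtain
\begin{align*}
 \frac{D(t)+D(T)}{\sqrt2}
 &\ge\int_t^T\bigl(e^{\ell(t)}\mu_v+G_{\ell(T)}\bigr)\d\tau\\
 &\ge\int_t^T\Bigl(h\bigl(\tau^2/2-\ell(T)\bigr)
 -h\bigl(\tau^2/2-\ell(T)-\eta\bigr)\Bigr)\d\tau .
\end{align*}
The last integrand is nonnegative. For $\tau\ge\sqrt T$ it is at least
$c\eta/\tau$, by Lemma~\ref{L:rho}. Consequently,
\[
 D(t)+D(T)\ge c\,\frac{\log t}{\log T}\,\log\frac T{\max\{t,\sqrt T\}}
 \ge\frac c2\min\Bigl\{\log t,\ \log\frac Tt\Bigr\}.
\]
Thus, for an integer $i\ge1$, any two points $t<T$ of the set $\{D<i\}$ satisfy
$t\le e^{Ci}$ or $T\le e^{Ci}t$. This set is therefore contained in
$[1,e^{Ci}]\cup[a,e^{Ci}a]$ for some $a\ge1$, and it meets $O(i)$ of the intervals
$[2^j,2^{j+1}]$. The sum in \eqref{summable} is then at most
$C\sum_{i\ge1}ie^{1-i}$.
\end{proof}

\begin{proposition}\label{P:lower}
Let $\beta\in(0,2]$. There is a constant $C$ such that, for every large $T$, some
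$v_T\in\VV$ satisfies $v_T\ge V_{-C}$ on $[T/2,T]$ and
$\int_\R e^{(v_T')^\beta}\d\gamma_1\le M$.
\end{proposition}

\begin{proof}
Define $v_T$ by $v_T'(t)=\rho(t^2/2-\ell)\chi_{(0,T)}(t)$ and $\mm(v_T)=0$, with
$\ell$ to be chosen. By \eqref{touch}, $B(v_T')=e^{(v_T')^\beta}-1$ and
\[
 \EE(v_T)=e^{-\ell}\int_0^Tk(\tau^2/2-\ell)\,\d\tau .
\]
So the gradient bound in the statement is equivalent to $\EE(v_T)\le E$.

If $\beta<2$, take $\ell=(2q-1)\log T+C_0$. By Lemma~\ref{L:small} with $N=2q$,
we can fix $C_0$ so that $\EE(v_T)\le E$ for large $T$. For $t\in[T/2,T]$, the
same lemma and \eqref{v0} give
\[
 v_T(t)\ge Q(t,\ell)-C=P(t)-\frac{P'(t)}t\bigl(\theta\log t+O(1)\bigr).
\]
The conclusion follows from \eqref{YP}.

If $\beta=2$, take $\ell=\ell(T)$, so that $\EE(v_T)=E$. Let $t\in[T/2,T]$. Apply
\eqref{Young}, with this $\ell$, to the function $v_t$, and use \eqref{ell} at
$T$. This gives
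\[
 U(t)\le Ee^\ell+Q(t,\ell)=v_T(t)-v_T(0)+\int_t^Tk(\tau^2/2-\ell)\,\d\tau
 \le v_T(t)+C.
\]
The conclusion follows from Lemma~\ref{L:two}.
\end{proof}

The next three results are used only for Theorem~\ref{T:extremals}(iii). In them,
$\beta\in(0,2)$, and $J$ and $S$ are defined by \eqref{S} with
\begin{equation}\label{Fstar}
 F(s)=(2Y(s))^{\frac{\theta-1}2}e^{Y(s)}.
\end{equation}
This is a constant multiple of the integrand in \eqref{endpoint}, and
$F(P(\xi))=\xi^{\theta-1}e^{\xi^2/2}$. We use the Hardy type operator
\[
 \HH\psi(t)=2q\,t^{1-2q}\int_0^t\psi(\tau)\tau^{2q-2}\,\d\tau
 =\frac t{P'(t)}\int_0^tq\Bigl(\frac{\tau^2}2\Bigr)^{q-1}\psi(\tau)\,\d\tau .
\]
The following inequality of P\'olya--Knopp type is a limiting case of Bliss'
inequality \cite{Bl}. We claim no novelty for it.

\begin{lemma}\label{L:Bliss}
There is a constant $\Lambda>0$ such that
\[
 \int_0^\infty t^{\theta-1}e^{\HH(\log g)(t)}\,\d t
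 \le\Lambda\Bigl(\int_0^\infty g\,\d t\Bigr)^\theta
\]
for every positive integrable function $g$, with equality if
$g(t)=at^{2q-2}e^{-t/T}$ for some $a,T>0$.
\end{lemma}

\begin{proof}
Set $r=\theta-1=1/(2q-1)$, and substitute $t=z^r$ and $g(t)\,\d t=G(z)\,\d z$. Up
to a constant factor, the ratio of the two sides becomes
\begin{equation}\label{ratio}
 \int_0^\infty z^r\exp\Bigl(\frac\theta z\int_0^z\log G\Bigr)\d z\Big/
 \Bigl(\int_0^\infty G\Bigr)^\theta .
\end{equation}
This ratio is invariant under dilations and under multiplication of $G$ by
constants. It thus suffices to show that $G_0(z)=e^{-\theta z^r/r}$ maximizes it.
Let $p>1$ and $\phi=G^{1/p}$. By Jensen's inequality, \eqref{ratio} is at most
\[
 \int_0^\infty z^r\Bigl(\frac1z\int_0^z\phi\Bigr)^{p\theta}\d z\Big/
 \Bigl(\int_0^\infty\phi^p\Bigr)^\theta .
\]
Bliss' theorem states that this quotient is maximized, among nonnegative $\phi$,
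by $\phi(z)=(1+bz^r)^{-\theta/r}$, for any $b>0$. With $b=1/p$, the maximum is
$\int z^rG_p/(\int G_p)^\theta$, where $G_p(z)=(1+z^r/p)^{-p\theta/r}$. As
$p\to\infty$, $G_p$ decreases to $G_0$, and the maximum tends to
$\int z^rG_0/(\int G_0)^\theta$. This is the value of \eqref{ratio} at $G_0$.
\end{proof}

We can now bound the part of $J$ that may escape to infinity.

\begin{proposition}\label{P:escape}
For all $R_0>0$ and $\sigma>0$, there exists $R$ such that, for every $v\in\VV$,
\[
 \int_R^\infty F(|v|)e^{-t^2/2}\,\d t
 \le(1+\sigma)\Lambda\bigl(\EE(v;R_0,\infty)+\sigma\bigr)^\theta .
\]
\end{proposition}

\begin{proof}
Let $g(t)=\mu_v(t)\chi_{(R_0,\infty)}(t)+\sigma(1+t)^{-2}$. Since
$e^{r^\beta}\le B(r)+C$, there is $R_1\ge3$, independent of $v$, such that
$v'(t)^\beta\le t^2/2+\log g(t)$ for a.e.\ $t\ge R_1$. For $x\ge1$ and $z\ge-x$,
\[
 (x+z)^q\le x^q+qx^{q-1}z+Cx^{q-2}(1+|z|)^{q+2},
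\]
as one sees by considering $|z|\le x/2$ and $|z|>x/2$ separately. Also,
$(1+|\log g(t)|)^{q+2}\le C(\log^{q+2}t+g(t))$ for $t\ge R_1$, and
\[
 \int_{R_1}^t\tau^{2q-4}\bigl(\log^{q+2}\tau+g(\tau)\bigr)\d\tau=o(t^{2q-1})
\]
uniformly in $v$, because $\int_0^\infty g\le E+\sigma$. Finally,
$|v(R_1)|\le C$ and $\int_0^{R_1}\tau^{2q-2}\log g\,\d\tau\ge-C$. Altogether,
\[
 |v(t)|\le P(t)+\frac{P'(t)}t\bigl(\HH(\log g)(t)+o(1)\bigr)
 \quad\text{as }t\to\infty,
\]
uniformly in $v$. By \eqref{deficit-small}, $2Y(|v(t)|)\le t^2$ for large $t$.
Hence, by \eqref{YP},
\[
 F(|v(t)|)e^{-t^2/2}\le(1+o(1))\,t^{\theta-1}e^{\HH(\log g)(t)},
\]
and Lemma~\ref{L:Bliss} applies.
\end{proof}

The next proposition shows that unused energy gives more when placed at a large
finite scale than it does in the limit.

\begin{proposition}\label{P:bubble}
Let $v\in\VV$ and assume that $\Delta=E-\EE(v)>0$. Then, for all sufficiently
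large $T$, depending on $v$,
\begin{equation}\label{gain}
 S\ge\int_{-\infty}^{T^{\beta/2}}F(|v|)e^{-t^2/2}\,\d t
 +\Lambda\Delta^\theta+T^{1-2q}.
\end{equation}
\end{proposition}

\begin{proof}
In this proof, constants may depend on $v$, but not on $T$. Let
$g(\xi)=a\xi^{2q-2}e^{-\xi/T}$, with $a$ determined by
\begin{equation}\label{mass}
 \int_0^\infty g\,\d\xi=\Delta+T^{1-2q}\log\log T.
\end{equation}
Then $a\approx T^{1-2q}$. For $\xi\ge1$, we have $g(\xi)\le a$ if $q\le1$, and
$g(\xi)\le C/T$ if $q>1$. In either case,
\begin{equation}\label{logg}
 -\log g(\xi)\ge c\log T\quad\text{for }\xi\ge1.
\end{equation}
Let $\xi_0=\sqrt{2q}>1$. Set $\zeta(\xi)=(\xi^2-2\log g(\xi))^{1/2}$ for
$\xi\ge\xi_0$, and $\zeta(\xi)=\zeta(\xi_0)$ for $0<\xi<\xi_0$. The function
$\zeta$ is continuous and non-decreasing, and $\zeta(\xi)\ge\xi$. Define
\[
 b(t)=\int_0^\infty(t-\zeta(\xi))_+P''(\xi)\,\d\xi\quad\text{for }t\in\R.
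\]
This function is non-decreasing and vanishes for $t\le\zeta(\xi_0)$, where
$\zeta(\xi_0)\to\infty$ as $T\to\infty$.

\smallskip\noindent\emph{Step 1: energy and mean value of $b$.}
The set $\{\zeta<t\}$ is empty or an interval starting at $0$, and
$P'(\xi)^\beta=\xi^2/2$. Hence
\[
 B(b'(t))\le e^{b'(t)^\beta}-1=\int_{\{\zeta<t\}}\xi e^{\xi^2/2}\,\d\xi
 \quad\text{for a.e. }t.
\]
By Fubini's theorem and the bound
$\int_\zeta^\infty e^{-t^2/2}\d t\le e^{-\zeta^2/2}/\zeta$,
\[
 \EE(b)\le\int_0^\infty\frac\xi\zeta\,e^{(\xi^2-\zeta^2)/2}\,\d\xi
 \le Ca+\int_{\xi_0}^\infty\frac\xi\zeta\,g\,\d\xi .
\]
By \eqref{logg}, $\xi/\zeta\le1-c$ on $(\xi_0,\sqrt{\log T})$. The integral of $g$
over this interval is comparable to $a(\log T)^{q-1/2}$. In view of \eqref{mass},
\begin{equation}\label{benergy}
 \EE(b)\le\Delta-cT^{1-2q}(\log T)^{q-1/2}
\end{equation}
for large $T$. Moreover,
\begin{equation}\label{bmean}
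 0\le\mv(b)\le\int_0^\infty e^{-\zeta(\xi)^2/2}P''(\xi)\,\d\xi\le CT^{1-2q}.
\end{equation}

\smallskip\noindent\emph{Step 2: the integral of $F(b)$.}
Denote by $\langle\,\cdot\,\rangle$ the average over $\eta\in(0,\xi)$ with respect
to the probability measure
$P''(\eta)\,\d\eta/P'(\xi)=2q\xi^{-2q}\eta^{2q-1}\d\eta$. Put
\[
 z(\eta)=\zeta(\eta)-\eta\ge0,\qquad \bar z(\xi)=\langle z\rangle,\qquad
 \psi(\xi)=\xi+\bar z(\xi).
\]
Then
\begin{equation}\label{bpsi}
 b(\psi(\xi))\ge\int_0^\xi(\psi(\xi)-\zeta(\eta))P''(\eta)\,\d\eta
 =\int_0^\xi(\xi-\eta)P''(\eta)\,\d\eta=P(\xi).
\end{equation}
The function $\eta z+z^2/2=(\zeta^2-\eta^2)/2$ equals $-\log g$ on
$(\xi_0,\infty)$. On $(0,\xi_0)$, it differs from $-\log g$ by at most
$C(1+|\log\eta|)$. Applying $\HH$, we find that
\[
 \xi\bar z+\frac\xi2\langle z^2/\eta\rangle\le-\HH(\log g)(\xi)+C\xi^{1-2q}.
\]
Now $\langle z^2/\eta\rangle\ge\bar z^2/\langle\eta\rangle$ by the Cauchy--Schwarz
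inequality, and $\langle\eta\rangle=2q\xi/(2q+1)$. Therefore
\begin{equation}\label{CS}
 \frac{\psi(\xi)^2-\xi^2}2+\frac{\bar z(\xi)^2}{4q}
 \le-\HH(\log g)(\xi)+C\xi^{1-2q}.
\end{equation}

Let $\xi\ge T^{\beta/2}$. The right-hand side of \eqref{CS} is at most
$C(\log\xi+\xi/T)$, and the left-hand side is at least $\xi\bar z$. So
$\bar z\to0$ as $T\to\infty$, uniformly in $\xi$. For $\eta\in(\xi/2,\xi)$, we have
$\zeta(\eta)+\eta\le3\xi$, and thus
$z=-2(\log g)/(\zeta+\eta)\ge c(\log T)/\xi$ by \eqref{logg}. It follows that
$\xi\bar z\ge c\log T$. Consequently, for large $T$,
\begin{equation}\label{jac}
 \psi'(\xi)=1+\frac{2q}\xi\bigl(z(\xi)-\bar z(\xi)\bigr)
 \ge1-\frac{2q\bar z}\xi\ge e^{-4q\bar z/\xi}\ge e^{-\bar z^2/(4q)}.
\end{equation}
Substitute $t=\psi(\xi)$ and use \eqref{bpsi}--\eqref{jac}. Since
$\psi(\xi)\ge\xi$, we get
\[
 \int_{T^{\beta/2}}^\infty F(b)e^{-t^2/2}\,\d t
 \ge\int_{T^{\beta/2}}^\infty\xi^{\theta-1}e^{\HH(\log g)(\xi)}
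 \bigl(1-C\xi^{1-2q}\bigr)\d\xi .
\]
A direct computation gives
$\xi^{\theta-1}e^{\HH(\log g)(\xi)}\approx T^{-2q}\xi^{2q-1}e^{-\xi/T}$ for all
$\xi>0$. Hence the term $C\xi^{1-2q}$ and the omitted interval $(0,T^{\beta/2})$
each account for $O(T^{1-2q})$. The equality case of Lemma~\ref{L:Bliss} and
\eqref{mass} now yield, for large $T$,
\begin{equation}\label{bvalue}
 \int_{T^{\beta/2}}^\infty F(b)e^{-t^2/2}\,\d t
 \ge\Lambda\Bigl(\int_0^\infty g\Bigr)^\theta-CT^{1-2q}
 \ge\Lambda\Delta^\theta+T^{1-2q}.
\end{equation}

\smallskip\noindent\emph{Step 3: combining $v$ and $b$.}
Choose $t_*$ with $v(t_*)=0$, taking $t_*=0$ if $\mm=\med$. For large $T$, $b$
vanishes on $(-\infty,t_*]$. Fix a bounded set $Z\subset(-\infty,t_*)$ of positive
measure on which $v'$ is bounded. For $\sigma\ge0$, define $\tilde v$ by
\[
 \tilde v(t_*)=0,\qquad\tilde v'=\max\{v',b'\}+\sigma\chi_Z .
\]
If $\mm=\med$, take $\sigma=0$. Suppose that $\mm=\mv$. For $\sigma=0$ we have
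$v\le\tilde v\le v+b$, and the term $\sigma\chi_Z$ lowers the mean value by
$\sigma\int_Z(1-\Phi)\,\d t$. By \eqref{bmean}, we can choose
$\sigma=O(T^{1-2q})$ so that $\mv(\tilde v)=0$. In both cases, \eqref{benergy}
gives
\[
 \EE(\tilde v)\le\EE(v)+\EE(b)+C\sigma\le E
\]
for large $T$, so $\tilde v\in\VV$. Finally, $|\tilde v|\ge\max\{|v|,b\}$ on $\R$.
Hence \eqref{gain} follows from \eqref{bvalue}.
\end{proof}

We turn to the theorems.

\begin{proof}[Proof of Theorem~\ref{T:main}]
We prove sufficiency under \eqref{convex} and necessity under
\eqref{constraint}, which covers both versions of the statement. For sufficiency,
by Section~\ref{S:sym}, it is enough to bound
\[
 \Sigma_i=\sup_{v\in\VV}\int_{2^i}^\infty F(|v|)e^{-t^2/2}\,\d t
\]
for one large integer $i$.

\emph{Part 1.} Let $v\in\VV$, let $D$ be given by Proposition~\ref{P:upper}, and
set $D_j=\min\{j,\inf_{[2^j,2^{j+1}]}D\}$. By \eqref{summable},
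$\sum_{j\ge j_0}e^{-D_j}\le C$. For large $j$, we have $|C-D_j|\le2^j$, and
$|v|\le V_{C-D_j}$ on $[2^j,2^{j+1}]$ by \eqref{deficit}. Lemma~\ref{L:change}
gives
\[
 \int_{2^j}^{2^{j+1}}F(|v|)e^{-t^2/2}\,\d t
 \le Ce^{-D_j}\int_{P(2^j)/2}^{2P(2^{j+1})}FW\,\d s .
\]
The endpoints of the last interval have a fixed ratio. Summing over $j\ge i$, we
obtain
\begin{equation}\label{tail1}
 \Sigma_i\le C\sup_{R\ge P(2^i)/2}\int_R^{2R}FW\,\d s
\end{equation}
for large $i$. Thus \eqref{cond1} is sufficient.

Conversely, let $v_T$ be as in Proposition~\ref{P:lower}, and put
$R=V_{-C}(T/2)$. Every large $R$ arises in this way. We have $V_{-C}(T)\ge2R$,
because $P(T)=2^{2q+1}P(T/2)$. The function $v_T(x_1)$ satisfies
\eqref{constraint} and \eqref{normal}, and Lemma~\ref{L:change} shows that
$J(v_T)\ge c\int_R^{2R}FW\,\d s$. So \eqref{cond1} is necessary.

\emph{Part 2.} Combine Proposition~\ref{P:large} with Lemma~\ref{L:change} and
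sum over dyadic intervals. For large $i$, this gives
\begin{equation}\label{tail2}
 \Sigma_i\le C\int_{P(2^i)/2}^\infty FW\,\d s\quad\text{and}\quad
 J(w)\ge c\int_{2P(2^i)}^\infty FW\,\d s .
\end{equation}
All assertions follow, with $u(x)=w(x_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:extremals}]
In each case, $S<\infty$. Let $\{v_j\}\subset\VV$ be a maximizing sequence. Since
$B$ is superlinear, $\{v_j'\}$ is equi-integrable on bounded intervals. By
\eqref{v0}, we may assume that $v_j\to v$ locally uniformly and $v_j'\to v'$
weakly in $L^1$ on bounded intervals. By convexity,
\begin{equation}\label{lsc}
 \EE(v;-R,R)\le\liminf_{j\to\infty}\EE(v_j;-R,R)\quad\text{for every }R>0.
\end{equation}
Propositions~\ref{P:large} and~\ref{P:upper} show that
\begin{equation}\label{poly}
 |v_j(t)|\le C(1+|t|)^{2q+1}\quad\text{for }t\in\R.
\end{equation}
Hence $\mm(v)=0$, and $v\in\VV$. The integrals of $F(|v_j|)e^{-t^2/2}$ over bounded
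intervals converge to those of $F(|v|)e^{-t^2/2}$.

In cases (i) and (ii), Theorem~\ref{T:main}, \eqref{tail2} and \eqref{tail1} imply
that $\Sigma_i\to0$ as $i\to\infty$. Therefore $J(v)=\lim_jJ(v_j)=S$.

Consider case (iii), with $F$ normalized as in \eqref{Fstar}, and let
$\Delta=E-\EE(v)$. Apply Proposition~\ref{P:escape} to $v_j$ and to
$-v_j(-\,\cdot)$. Using \eqref{lsc} and the inequality
$x^\theta+y^\theta\le(x+y)^\theta$, we get
\[
 S\le J(v)+(1+\sigma)\Lambda\bigl(E-\EE(v;-R_0,R_0)+2\sigma\bigr)^\theta .
\]
Letting $R_0\to\infty$ and $\sigma\to0$ gives
\begin{equation}\label{split}
 S\le J(v)+\Lambda\Delta^\theta .
\end{equation}
It remains to show that $\Delta=0$. Suppose that $\Delta>0$. From now on,
constants may depend on $v$. Set
\[
 J_R=\int_R^\infty F(|v|)e^{-t^2/2}\,\d t,\qquad E_R=\EE(v;R,\infty),\qquad
 N=2q(2q-1).
\]
We derive three incompatible estimates for large $R$.

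First, comparing \eqref{split} with \eqref{gain} for $T=R^{2q}$ gives
\begin{equation}\label{first}
 J_R\ge R^{-N}.
\end{equation}

Second, let $v^R(t)=v(\min\{t,R\})+\sigma_R$, where the constant $\sigma_R$ is such
that $\mm(v^R)=0$. Then $v^R\in\VV$ and $E-\EE(v^R)=\Delta+E_R$. By \eqref{poly},
$0\le\sigma_R\le Ce^{-R^2/4}$. The function $F$ is H\"older continuous on $[0,2]$,
and $F'\le CF$ on $[1,\infty)$. Hence
$F(s)-F((s-\sigma_R)_+)\le e^{-R}(1+F(s))$ for all $s\ge0$, and so
\[
 J(v^R)\ge J(v)-J_R-Ce^{-R}.
\]
Apply \eqref{gain} to $v^R$ and let $T\to\infty$. This gives
$S\ge J(v^R)+\Lambda(\Delta+E_R)^\theta$. Since
$(\Delta+E_R)^\theta\ge\Delta^\theta+\theta\Delta^{\theta-1}E_R$, comparison with
\eqref{split} yields
\begin{equation}\label{second}
 E_R\le C(J_R+e^{-R}).
\end{equation}

Third, \eqref{deficit-small}, with the present $N$, implies that
$F(|v(t)|)e^{-t^2/2}\le C\varepsilon(t)^{\theta_0}/t$ for large $t$. For $t\ge R$
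we have $\varepsilon(t)\le E_{\delta R}+R^{-N}$, and Fubini's theorem gives
$\int_R^\infty\varepsilon(t)\,\d t/t\le C(E_{\delta R}+R^{-N})$. Thus
\begin{equation}\label{third}
 J_R\le C(E_{\delta R}+R^{-N})^{\theta_0}.
\end{equation}

From \eqref{first}--\eqref{third} we infer that $J_R\le CJ_{\delta R}^{\theta_0}$.
Since $\theta_0>1$ and $J_R\to0$, it follows that $J_R/J_{\delta R}\to0$ as
$R\to\infty$. Then $J_R$ decays faster than every power of $R$, which contradicts
\eqref{first}. Hence $\Delta=0$, and $J(v)=S$ by \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:threshold}]
For $F=e^Y$, the integral in \eqref{cond2} is
\[
 \int^\infty s^{\frac{2\beta}{\beta^2-4}}\,e^{Y(s)-Y(s-s_M)}\,\d s .
\]
It diverges if $s_M\ge0$. If $s_M<0$, then
$Y(s)-Y(s-s_M)\le-cs^{(\beta-2)/(\beta+2)}$ for large $s$, and the integral
converges. By \eqref{Mbeta} and Lemma~\ref{L:large}, $s_M<0$ if and only if
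$M<M_\beta$. The assertions follow from Theorem~\ref{T:main}, Part~2, and
Theorem~\ref{T:extremals}(i).
\end{proof}

\end{document}
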